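\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Optimal copies of $\ell^p$ and factorization of $T_g$]{Optimal copies of $\ell^p$ and factorization of a Volterra-type integral operator on $H^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a bounded non-compact operator
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta,\quad z\in\D,$$
on $H^p$, $0<p\le\infty$, fixes almost isometric copies of $\ell^p$ with the best possible constant, its essential norm. Hence the distance from $T_g$ to the strictly singular operators equals its essential norm, and every weakly compact $T_g$ on $H^\infty$ is compact. Conversely, every space fixed by $T_g$ embeds into $\ell^p$. For $1<p\le\infty$, a non-compact $T_g$ and the identity of $\ell^p$ factor through each other. This last statement fails for every $p\le1$.
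\end{abstract}
\maketitle

\section{Introduction}

An analytic function $g$ on the unit disc $\D$ induces the Volterra-type operator
$$T_gf(z)=\int_0^z f(\zeta)g'(\zeta)\,d\zeta,\quad z\in\D.$$
By the work of Ch.\ Pommerenke \cite{Pom}, A.\ Aleman and A.\ G.\ Siskakis \cite{AS}, and Aleman and J.\ Cima \cite{AC}, it is bounded on the Hardy space $H^p$, $0<p<\infty$, exactly when $g\in BMOA$, and compact exactly when $g\in VMOA$. For $1\le p<\infty$, J.\ Laitila, S.\ Miihkinen and P.\ J.\ Nieminen \cite{LMN} showed that the essential norm $\|T_g\|_e$, that is, the distance from $T_g$ to the compact operators, is comparable to $\dist(g,VMOA)$.

Less is known on $H^\infty$. A.\ Anderson, M.\ Jovovic and W.\ Smith \cite{AJS} conjectured that boundedness is equivalent to bounded radial variation of $g$, and this was disproved by Smith, D.\ Stolyarov and A.\ Volberg \cite{SSV}. M.\ D.\ Contreras, J.\ A.\ Pel\'aez, Pommerenke and J.\ R\"atty\"a \cite{CPPR} gave separate characterizations of compactness and of weak compactness on $H^\infty$.

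An operator \emph{fixes a copy} of a space $X$ if it is bounded below on a closed subspace isomorphic to $X$. It is \emph{strictly singular} if it fixes no infinite-dimensional space. Miihkinen \cite{M} proved that a non-compact $T_g$ on $H^p$, $1\le p<\infty$, fixes a copy of $\ell^p$. Miihkinen, Nieminen, E.\ Saksman and H.-O.\ Tylli \cite{MNST} then showed that every infinite-dimensional closed subspace on which $T_g$ is bounded below contains a copy of $\ell^p$, and remarked that their argument extends to $p<1$. See \cite{MPPW} for the unit ball, and \cite{LNST,SL} for the parallel theory of composition operators.

These results leave out $p=\infty$, do not identify the best lower bound on a copy of $\ell^p$, and do not list the spaces that $T_g$ can fix. We settle all three points. Write $\mathcal S$ for the class of strictly singular operators on $H^p$.

\begin{theorem}\label{main}
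Let $0<p\le\infty$ and let $T_g\colon H^p\to H^p$ be bounded and non-compact. For every $0<\eps<1$ there is an operator $V\colon\ell^p\to H^p$ such that, for all $\alpha\in\ell^p$ of norm one,
\begin{equation}\label{eq:main}
1-\eps\le\|V\alpha\|_p\le1+\eps,\qquad
(1-\eps)\|T_g\|_e\le\|T_gV\alpha\|_p\le(1+\eps)\|T_g\|_e .
\end{equation}
If $p\ge1$, there is also an operator $W\colon H^p\to\ell^p$ with $WT_gV=I$ and $\|W\|\le(1+\eps)/\|T_g\|_e$. Moreover, for all $0<p\le\infty$,
\begin{equation}\label{eq:dist}
\dist(T_g,\mathcal S)=\|T_g\|_e=\lim_{n\to\infty}\big\|T_g|_{z^nH^p}\big\|.
\end{equation}
\end{theorem}

The constant is optimal. Indeed, an infinite-dimensional subspace meets every $z^nH^p$ non-trivially, so by \eqref{eq:dist} no lower bound for $T_g$ on such a subspace can exceed $\|T_g\|_e$.

Our second theorem goes in the opposite direction. We say that $T$ \emph{factors through a space} $X$ if $T=QR$ for bounded operators $R$ into $X$ and $Q$ defined on $X$. It \emph{factors through an operator} $S$ if $T=QSR$ for some bounded $Q$ and $R$.

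\begin{theorem}\label{factor}
Let $0<p\le\infty$ and let $T_g\colon H^p\to H^p$ be bounded. Then $T_g$ factors through a closed subspace of $\ell^p$. If $1<p\le\infty$, it factors through $\ell^p$.
\end{theorem}

\begin{corollary}\label{cor}
Let $0<p\le\infty$ and let $T_g\colon H^p\to H^p$ be bounded and non-compact.
\begin{itemize}
\item[(i)] $T_g$ fixes a copy of $X$ if and only if $X$ is isomorphic to a closed subspace of $\ell^p$.
\item[(ii)] If $1<p\le\infty$, then $T_g$ and the identity of $\ell^p$ factor through each other.
\item[(iii)] If $p=1$ or $p=\infty$, the distance from $T_g$ to the weakly compact operators equals $\|T_g\|_e$.
\end{itemize}
In particular, compactness, weak compactness and strict singularity coincide for the operators $T_g$ on $H^\infty$.
\end{corollary}

In Section~\ref{comments} we show that the restriction $p\ge1$ in Theorem~\ref{main} and the restriction $p>1$ in Theorem~\ref{factor} are both necessary.

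For $p<\infty$, Theorem~\ref{factor} builds on a localization result of \cite{MNST} and is in the spirit of W.\ B.\ Johnson's factorization theorem \cite{Joh}. For $2<p<\infty$, the ``only if'' part of (i) can also be deduced from \cite{MNST} and the Johnson--Odell theorem \cite{JO}. The case $p=\infty$ needs a different argument. It rests on a necessary condition for boundedness, which may be of separate interest: if $T_g$ is bounded on $H^\infty$, then $|g'|\,dA$ is a Carleson measure (Proposition~\ref{carleson}).

\section{Preliminaries}

Here we fix the notation and collect the known results that we use.

Let $m$ be normalized Lebesgue measure on $\T=\partial\D$ and let $dA$ be normalized area measure. We regard $H^p$ as a closed subspace of $L^p=L^p(\T,m)$. For $p<1$, ``norm'' means quasi-norm. With $\kappa=\min(1,p)$, the function $\|\cdot\|_p^\kappa$ is subadditive. We write $X\lesssim Y$ if $X\le CY$, where $C$ is independent of the quantities that vary in the argument. A sequence in $H^p$ is called \emph{locally null} if it is bounded and tends to zero uniformly on compact subsets of $\D$. A bounded $T_g$ maps locally null sequences to locally null sequences.

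Put $\sigma_a(z)=(a-z)/(1-\bar az)$. A function $g\in H^2$ is in $BMOA$ if $\|g\circ\sigma_a-g(a)\|_2$ is bounded for $a\in\D$, and in $VMOA$ if this quantity tends to zero as $|a|\to1$. The little Bloch space $\mathcal B_0$ is defined by the condition $(1-|z|)g'(z)\to0$ as $|z|\to1$. A positive measure $\mu$ on $\D$ is a \emph{Carleson measure} if
$$\mu\{r\zeta:\zeta\in I,\ 1-m(I)\le r<1\}\lesssim m(I)$$
for all arcs $I\subset\T$. This is equivalent to the embedding $H^p\subset L^p(\mu)$, $0<p<\infty$, and to
$$\|\mu\|_C:=\sup_{a\in\D}\int_\D\frac{1-|a|^2}{|1-\bar az|^2}\,d\mu(z)<\infty.$$
See \cite{Gar} for these facts. We need the case $p=2$ of \cite[Proposition 3.2]{MNST}.

\begin{theorem}\label{mnst}
Let $g\in BMOA$ and $\eta>0$. There is a compact set $E\subset\T$ with $m(\T\setminus E)<\eta$ such that $\chi_ET_g\colon H^2\to L^2$ is compact.
\end{theorem}

We also use the following standard facts.
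\begin{itemize}
\item[(a)] If $0<p_0<p_1<\infty$, $0<\theta<1$ and $1/p=(1-\theta)/p_0+\theta/p_1$, then the real interpolation space $(H^{p_0},H^{p_1})_{\theta,p}$ equals $H^p$, and likewise for $L^p$; see \cite{KX}.
\item[(b)] $L^\infty$ is isomorphic to $\ell^\infty$ (Pe\l czy\'nski; see \cite[Section 4.3]{AK}).
\item[(c)] Let $0<p<1$ and $|||F|||=\int_0^1\int_\T|F(r\zeta)|(1-r)^{1/p-2}\,dm\,dr$. Then $|||F|||\lesssim\|F\|_p$, and $|\Lambda F|\lesssim\|\Lambda\|\,|||F|||$ for every bounded linear functional $\Lambda$ on $H^p$; see \cite{DRS}.
\item[(d)] Let $\psi$ be smooth and supported in $[1/2,2]$, and put $\Delta_kF=\sum_n\psi(n/4^k)\hat F(n)z^n$. Then $\|(\sum_{k\ge1}|\Delta_kF|^2)^{1/2}\|_p\lesssim\|F\|_p$ for $F\in H^p$, $0<p<\infty$; see \cite{Osw}.
\end{itemize}

The last tool is P.\ W.\ Jones's kernel for the $\bar\partial$-equation \cite{Jon}. We recall its construction in the form that we need.

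\begin{lemma}\label{jones}
Let $\mu$ be a Carleson measure that is absolutely continuous with respect to $dA$. There is a measurable function $K$ on $\D\times\T$ such that $\int_\T K(a,\zeta)\varphi(\zeta)\,dm(\zeta)=\varphi(a)$ for all $a\in\D$ and all analytic polynomials $\varphi$, and
$$\int_\D|K(a,\zeta)|\,d\mu(a)\le e^{2\|\mu\|_C}\quad\text{for a.e.\ }\zeta\in\T.$$
\end{lemma}

\begin{proof}
Let $P_a(\zeta)=(1-|a|^2)/|1-\bar a\zeta|^2$ and
$$E_a(z)=\exp\int_{|b|\ge|a|}\left(\frac{1+\bar ba}{1-\bar ba}-\frac{1+\bar bz}{1-\bar bz}\right)d\mu(b).$$
The real part of the first fraction is at most $2(1-|a|^2)/|1-\bar ab|^2$. The real part of the second is the Poisson integral of $P_b$. Hence $E_a\in H^\infty$, $E_a(a)=1$, and for a.e.\ $\zeta\in\T$
$$|E_a(\zeta)|\le e^{2\|\mu\|_C}e^{-N_\zeta(|a|)},\quad\text{where } N_\zeta(t)=\int_{|b|\ge t}P_b(\zeta)\,d\mu(b).$$
The kernel $K(a,\zeta)=E_a(\zeta)P_a(\zeta)$ reproduces polynomials. For a.e.\ $\zeta$ the function $N_\zeta$ is finite and absolutely continuous, so
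$$\int_\D P_a(\zeta)e^{-N_\zeta(|a|)}\,d\mu(a)=-\int_0^1N_\zeta'(t)e^{-N_\zeta(t)}\,dt\le1.$$
This gives the estimate.
\end{proof}

\section{Main results}

Throughout this section $T=T_g$ is bounded on $H^p$. We put
$$\lambda=\lim_{n\to\infty}\big\|T|_{z^nH^p}\big\|,$$
which is the limit of a non-increasing sequence.

\subsection*{Copies of $\ell^p$}
The proof in \cite{M} uses explicit test functions, which detect the essential norm only up to a constant. We start instead from an extremal sequence for $\lambda$. Since $T$ commutes with multiplication by polynomials modulo compact operators, this sequence can be concentrated at one boundary point without loss of norm. This is in the spirit of Simonenko's local principle \cite{Sim}. A gliding hump argument, as in \cite{M,LNST}, then produces $V$.

Integration by parts gives, for all analytic $\varphi$ and $f$,
\begin{equation}\label{eq:parts}
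T(\varphi f)=\varphi\,Tf-T_\varphi Tf.
\end{equation}

\begin{lemma}\label{commute}
Let $0<p\le\infty$ and let $(f_k)$ be locally null in $H^p$. Then
\begin{itemize}
\item[(i)] $\|T(\varphi f_k)-\varphi\,Tf_k\|_p\to0$ for every polynomial $\varphi$;
\item[(ii)] $\limsup_k\|Tf_k\|_p\le\lambda\limsup_k\|f_k\|_p$.
\end{itemize}
Moreover, $\|T\|_e\le\lambda$.
\end{lemma}

\begin{proof}
Let $F^+$ be the radial maximal function of $F\in H^p$. For $0<r,\rho<1$ and $\zeta\in\T$,
$$|T_\varphi F(r\zeta)|\le\|\varphi'\|_\infty\Big(\sup_{|z|\le\rho}|F(z)|+(1-\rho)F^+(\zeta)\Big).$$
Since $\|F^+\|_p\lesssim\|F\|_p$, the operator $T_\varphi$ maps locally null sequences to norm null sequences. By Montel's theorem it is compact. Now (i) follows from \eqref{eq:parts}. Taking $\varphi=z^n$ in (i), we get
$$\limsup_k\|Tf_k\|_p=\limsup_k\|T(z^nf_k)\|_p\le\big\|T|_{z^nH^p}\big\|\limsup_k\|f_k\|_p,$$
and (ii) follows as $n\to\infty$.

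The range of $T_{z^n}$ lies in $z^nH^p$. Thus $K_n=z^{-n}T_{z^n}T$ is a compact operator on $H^p$. By \eqref{eq:parts}, $(T-K_n)f=z^{-n}T(z^nf)$. Hence $\|T-K_n\|=\|T|_{z^nH^p}\|$, which gives $\|T\|_e\le\lambda$.
\end{proof}

For the next two lemmas, assume that $\lambda>0$ and fix functions
\begin{equation}\label{eq:extremal}
f_k\in z^kH^p\quad\text{with}\quad\|f_k\|_p=1,\quad\|Tf_k\|_p\to\lambda.
\end{equation}
This sequence is locally null. We first concentrate it when $p$ is finite.

\begin{lemma}\label{localp}
Let $0<p<\infty$. There are $\omega\in\T$ and $u_j\in H^p$ such that
$$|u_j|^p\,dm\to\delta_\omega\quad\text{and}\quad|Tu_j|^p\,dm\to\lambda^p\delta_\omega$$
in the weak-star topology of measures on $\T$.
\end{lemma}

\begin{proof}
Along a subsequence, $|f_k|^pdm\to\mu$ and $|Tf_k|^pdm\to\nu$ weak-star, with $\mu(\T)=1$ and $\nu(\T)=\lambda^p$. For a polynomial $\varphi$, Lemma~\ref{commute}(i) gives
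\begin{equation}\label{eq:limits}
|\varphi f_k|^p\,dm\to|\varphi|^p\,d\mu,\qquad|T(\varphi f_k)|^p\,dm\to|\varphi|^p\,d\nu.
\end{equation}
Lemma~\ref{commute}(ii), applied to $(\varphi f_k)$, now yields $\int|\varphi|^pd\nu\le\lambda^p\int|\varphi|^pd\mu$. By the Fej\'er--Riesz theorem, the functions $|\varphi|^p$ are uniformly dense in the non-negative continuous functions on $\T$. Therefore $\nu\le\lambda^p\mu$. The two sides have the same total mass, so $\nu=\lambda^p\mu$.

Choose $\omega$ in the support of $\mu$. Put $\varphi_j=c_j(1+\bar\omega z)^j$, with $c_j>0$ chosen so that $\int|\varphi_j|^pd\mu=1$. The function $|1+\bar\omega z|$ attains its maximum on $\T$ only at $\omega$, and every neighbourhood of $\omega$ has positive $\mu$-measure. Hence $|\varphi_j|^pd\mu\to\delta_\omega$. The weak-star topology is metrizable on bounded sets. So by \eqref{eq:limits} we may take $u_j=\varphi_jf_{k_j}$ with $k_j$ sufficiently large.
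\end{proof}

On $H^\infty$, point evaluations take the place of the measures.

\begin{lemma}\label{localinf}
Let $p=\infty$. There is $\omega\in\T$ with the following property. For all $\eta,\tau\in(0,1)$, all $N\ge1$ and every open disc $O$ centred at $\omega$, there are $u\in z^NH^\infty$ and $a\in\D$ such that
$$\|u\|_\infty\le1,\qquad|u|\le\tau\text{ on }\D\setminus O,\qquad\lim_{z\to\omega}u(z)=0,\qquad Tu(a)>(1-\eta)\lambda.$$
\end{lemma}

\begin{proof}
Choose $a_k\in\D$ with $|Tf_k(a_k)|\to\lambda$. Since $(Tf_k)$ is locally null, we have $|a_k|\to1$, and we may assume that $a_k\to\omega\in\T$. Let $\varphi=((1+\bar\omega z)/2)^j$, with $j$ so large that $|\varphi|\le\tau$ on $\D\setminus O$. As $\varphi(a_k)\to1$, Lemma~\ref{commute}(i) gives $|T(\varphi f_k)(a_k)|\to\lambda$. Fix $k\ge N$ with $|T(\varphi f_k)(a_k)|>(1-\eta)\lambda$, and put $a=a_k$ and
$$u=((1-\bar\omega z)/2)^\delta\,\varphi f_k,\qquad\delta>0.$$
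The first three conditions hold. As $\delta\to0$, the function $u$ tends to $\varphi f_k$ uniformly on $[0,a]$. Thus $|Tu(a)|>(1-\eta)\lambda$ for small $\delta$. Finally, multiply $u$ by a unimodular constant.
\end{proof}

We can now prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{commute}, $\lambda\ge\|T\|_e>0$. We first construct $V$ and $W$ with $\lambda$ in place of $\|T\|_e$. Let $0<\eta<1/5$.

\emph{The case $p<\infty$.} Take $(u_j)$ from Lemma~\ref{localp} and put $v_j=Tu_j/\lambda$. Given $\eta_n>0$, we choose inductively open arcs $I_1\supset I_2\supset\cdots$ centred at $\omega$ and a subsequence, still denoted by $(u_n)$. Once $I_n$ is fixed, choose $u_n$ so that both $|u_n|^pdm$ and $|v_n|^pdm$ have total mass within $\eta_n$ of $1$ and mass less than $\eta_n$ outside $I_n$. Then choose $I_{n+1}$ so short that both measures give it mass less than $\eta_n$.

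Let $x_n$ and $y_n$ be the restrictions of $u_n$ and $v_n$ to $I_n\setminus I_{n+1}$, normalized in $L^p$. If the $\eta_n$ are small enough, then
$$\sum_n\|u_n-x_n\|_p^\kappa\le\eta^\kappa,\qquad\sum_n\|v_n-y_n\|_p^\kappa\le\eta^\kappa.$$
The supports are disjoint, so $X\alpha=\sum\alpha_nx_n$ and $Y\alpha=\sum\alpha_ny_n$ are isometries from $\ell^p$ into $L^p$. The operator $V\alpha=\sum\alpha_nu_n$ satisfies
$$\|V-X\|\le\eta,\qquad\|\lambda^{-1}TV-Y\|\le\eta.$$
For small $\eta$ this gives \eqref{eq:main} with $\lambda$.

If $p\ge1$, let $W_0F=\big(\int_{\{y_n\ne0\}}F\,\bar y_n|y_n|^{p-2}\,dm\big)_n$. H\"older's inequality gives $\|W_0\|_{L^p\to\ell^p}\le1$, and $W_0Y=I$. Thus $\|\lambda^{-1}W_0TV-I\|\le\eta$. The operator $W=(W_0TV)^{-1}W_0$ satisfies $WTV=I$ and $\|W\|\le1/((1-\eta)\lambda)$.

\emph{The case $p=\infty$.} Fix $N$ with $\|T|_{z^NH^\infty}\|\le(1+\eta)\lambda$. By Lemma~\ref{localinf} we can choose inductively discs $O_1\supset O_2\supset\cdots$ centred at $\omega$, functions $u_n$ in the unit ball of $z^NH^\infty$, and points $a_n\in\D$ such that
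$$Tu_n(a_n)>(1-\eta)\lambda,\qquad|u_n|\le2^{-n}\eta\ \text{ outside }O_n\setminus O_{n+1}.$$
Then $\sum|u_n|\le1+\eta$ on $\D$. So the locally uniformly convergent series $V\alpha=\sum\alpha_nu_n$ defines an operator $\ell^\infty\to z^NH^\infty$ with $\|V\|\le1+\eta$ and $\|TV\|\le(1+\eta)^2\lambda$.

Put $W_0F=(F(a_j))_j$. The operator $W_0TV$ acts on $\ell^\infty$ by the matrix $(Tu_n(a_j))_{j,n}$. Each row has $\ell^1$-norm at most $(1+\eta)^2\lambda$, and each diagonal entry lies between $(1-\eta)\lambda$ and $(1+\eta)\lambda$. Hence $\|\lambda^{-1}W_0TV-I\|\le5\eta$. For $\|\alpha\|_{\ell^\infty}=1$ we obtain
$$(1-5\eta)\lambda\le\|TV\alpha\|_\infty\le(1+\eta)\lambda\|V\alpha\|_\infty\le(1+\eta)^2\lambda.$$
For small $\eta$ this again gives \eqref{eq:main} with $\lambda$. The operator $W=(W_0TV)^{-1}W_0$ has norm at most $1/((1-5\eta)\lambda)$.

\emph{The distance formula.} Let $S$ be an operator on $H^p$ that is not bounded below on $V(\ell^p)$. Testing $T-S$ on unit vectors of $V(\ell^p)$ whose images under $S$ tend to zero, we find
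\begin{equation}\label{eq:lower}
\|T-S\|\ge\frac{1-\eps}{1+\eps}\,\lambda.
\end{equation}
This applies to every $S\in\mathcal S$ and every $\eps$. Compact operators are strictly singular, so $\lambda\le\dist(T,\mathcal S)\le\|T\|_e\le\lambda$.
\end{proof}

\subsection*{Factorization}
For finite $p$ we cut the circle into countably many sets on which $T$ can be approximated by operators of finite rank.

\begin{lemma}\label{simple}
Let $g\in BMOA$ and $0<p<\infty$. Suppose that $E\subset\T$ is measurable and $\chi_ET\colon H^2\to L^2$ is compact. Then $\chi_ET\colon H^p\to L^p$ is a norm limit of operators $f\mapsto\sum_{n\le N}\hat f(n)s_n$, where the $s_n$ are simple functions vanishing off $E$.
\end{lemma}

\begin{proof}
Let $C_rf(z)=f(rz)$. On $H^2$ these operators are self-adjoint and tend strongly to $I$ as $r\to1$. By compactness, $\|\chi_ET(I-C_r)\|_{H^2\to L^2}\to0$. The operators $\chi_ET(I-C_r)$ are uniformly bounded from $H^s$ to $L^s$ for each $0<s<\infty$. So by (a) their norms from $H^p$ to $L^p$ also tend to zero.

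For fixed $r$, the series $C_rf=\sum r^n\hat f(n)z^n$ converges in operator norm on $H^p$, because $|\hat f(n)|\lesssim(n+1)^{1/p}\|f\|_p$. Truncate this series and approximate each $r^n\chi_ETz^n$ by a simple function.
\end{proof}

For $p=\infty$ we need information about the symbol. Boundedness of $T_g$ does not control the variation of $g$ along each radius \cite{SSV}, but the next result shows that it controls the variation on average.

\begin{proposition}\label{carleson}
If $T_g$ is bounded on $H^\infty$, then $|g'|\,dA$ is a Carleson measure, and $\big\||g'|\,dA\big\|_C\lesssim\|T_g\|$ with an absolute constant.
\end{proposition}

\begin{proof}
Since $T_{g\circ\sigma_a}(f\circ\sigma_a)=(T_gf)\circ\sigma_a-T_gf(a)$, we have $\|T_{g\circ\sigma_a}\|\le2\|T_g\|$. Also
$$\int_\D|(g\circ\sigma_a)'|\,dA=\int_\D|g'(z)|\frac{1-|a|^2}{|1-\bar az|^2}\,dA(z).$$
It therefore suffices to prove that $\int_\D|g'|\,dA\lesssim\|T_g\|$. The dilate $g_\rho(z)=g(\rho z)$ is a Poisson average of rotations of $g$, so $\|T_{g_\rho}\|\le\|T_g\|$. By Fatou's lemma we may thus assume that $g$ is analytic in a neighbourhood of $\overline\D$.

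For $k\ge0$ put
$$\varphi_k(z)=\frac{2^k(1-z)}{(1+2^k(1-z))^2},\qquad G_k(\zeta)=\int_0^1\varphi_k(r)g'(r\zeta)\zeta\,dr.$$
As $\operatorname{Re}(1-z)>0$, we have $|\varphi_k(z)|\le\min\{2^k|1-z|,\,2^{-k}|1-z|^{-1}\}$. Hence $\sum_k|\varphi_k|\le4$ on $\D$. Fix $\zeta\in\T$, apply $T_g$ to finite sums $\sum c_k\varphi_k(\bar\zeta z)$ with $|c_k|=1$, and evaluate at $\zeta$. This gives
\begin{equation}\label{eq:Gk}
\sum_{k\ge0}|G_k(\zeta)|\le4\|T_g\|,\qquad\zeta\in\T.
\end{equation}
In terms of Taylor coefficients,
$$G_k(\zeta)=\sum_{n\ge1}\gamma_k(n)\hat g(n)\zeta^n,\qquad\gamma_k(x)=\int_0^\infty\varphi_k(e^{-s})\,xe^{-xs}\,ds.$$
Since $0\le\varphi_k\le1/4$ on $[0,1]$, differentiation under the integral sign gives $|\gamma_k^{(j)}(x)|\lesssim x^{-j}$ for $j=0,1,2$. If $2^{-k}\le s\le2^{1-k}$, then $1/2\le2^k(1-e^{-s})\le2$, and so $\varphi_k(e^{-s})\ge2/9$. Consequently $\gamma_k(x)\gtrsim1$ for $2^{k-1}\le x\le2^{k+1}$. All these estimates are uniform in $k$.

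Choose a smooth $\psi$ supported in $[1/2,2]$ with $\sum_{k\ge0}\psi(n/2^k)=1$ for $n\ge1$. The functions $\theta_k(x)=\psi(x)/\gamma_k(2^kx)$ are supported in $[1/2,2]$ and bounded in $C^2$. Their Fourier transforms are therefore bounded in $L^1(\mathbb R)$. By Poisson summation, the polynomials $\sum_n\theta_k(n/2^k)\zeta^n$ are bounded in $L^1(\T)$. Convolving these with $G_k$, we see that
$$g_k=\sum_n\psi(n/2^k)\hat g(n)z^n\quad\text{satisfies}\quad\|g_k\|_1\lesssim\|G_k\|_1.$$
The frequencies of $g_k$ lie in $(2^{k-1},2^{k+1})$. By Bernstein's inequality,
$$\int_\D|g_k'|\,dA\le\|g_k'\|_1\int_0^12r^{2^{k-1}}dr\lesssim\|g_k\|_1.$$
Since $g'=\sum g_k'$, summing over $k$ and using \eqref{eq:Gk} completes the proof.
\end{proof}

We use this to recover $Tf$ from the pair $(Tf,f)$ by an operator that is defined on all of $L^\infty\oplus L^\infty$.

\begin{proposition}\label{extend}
If $T=T_g$ is bounded on $H^\infty$, there is a bounded operator $Q\colon L^\infty\oplus L^\infty\to H^\infty$ such that $Q(Tf,f)=Tf$ for all $f\in H^\infty$.
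\end{proposition}

\begin{proof}
The constants in this proof may depend on $g$. Put
$$w=(1+|g'|^2)^{1/2},\qquad h_0=w+(1-|z|)|g''|,\qquad h(r\zeta)=h_0(r\zeta)+\int_0^r\frac{h_0(s\zeta)}{1-s}\,ds.$$
We first check that $d\mu=h\,dr\,dm$ is a Carleson measure. The Cauchy estimates give
$$|g'(z)|+(1-|z|)|g''(z)|\lesssim(1-|z|)^{-2}\int_{|b-z|<(1-|z|)/2}|g'(b)|\,dA(b).$$
By Proposition~\ref{carleson} and Fubini's theorem, $h_0(z)\lesssim(1-|z|)^{-1}$ and $h_0\,dr\,dm$ is a Carleson measure. For $0<\delta\le1$,
\begin{align*}
\int_{1-\delta}^1\int_0^r\frac{h_0(s\zeta)}{1-s}\,ds\,dr
&=\delta\int_0^{1-\delta}\frac{h_0(s\zeta)}{1-s}\,ds+\int_{1-\delta}^1h_0(s\zeta)\,ds\\
&\lesssim1+\int_{1-\delta}^1h_0(s\zeta)\,ds.
\end{align*}
Integrating over an arc of measure $\delta$ proves the claim. Let $K$ be the kernel that Lemma~\ref{jones} associates with $\mu$.

Extend $u,v\in L^\infty$ harmonically to $\D$. For $\zeta=e^{i\theta}$, let $U(r,\zeta)$ be the solution of
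\begin{equation}\label{eq:ode}
\partial_rU=w\,(u-U)+\zeta g'v,\qquad U(0,\zeta)=0,
\end{equation}
where $u,v,w,g'$ are evaluated at $r\zeta$. Then $U$ is smooth on $[0,1)\times\T$ and depends linearly on $(u,v)$.

Assume that $\|u\|_\infty,\|v\|_\infty\le1$. The solution of $y'=-wy+q$, $y(0)=0$, is
\begin{equation}\label{eq:duhamel}
y(r)=\int_0^rq(s)\exp\Big(-\int_s^rw\Big)\,ds.
\end{equation}
For $y=U$ we have $|q|\le2w$. Hence $|U|\le2$ and $|\partial_rU|\le4w$. For $y=\partial_\theta U$ we have
$$q=(\partial_\theta w)(u-U)+w\,\partial_\theta u+\partial_\theta(\zeta g'v).$$
Here $|\partial_\theta w|\le|g''|$ and $|\partial_\theta u|+|\partial_\theta v|\lesssim(1-r)^{-1}$, so $|q|\lesssim h_0/(1-r)$. It follows from \eqref{eq:duhamel} that
$$\Omega(r\zeta):=\zeta\,(r\,\partial_rU+i\,\partial_\theta U)\quad\text{satisfies}\quad|\Omega|\lesssim h.$$

For a.e.\ $\zeta$ we have $\int_0^1w(r\zeta)\,dr<\infty$, so the limit $U^*(\zeta)=\lim_{r\to1}U(r,\zeta)$ exists, and $|U^*|\le2$. For $n\ge1$, integration by parts in $\theta$ gives
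$$\frac d{dr}\int_\T U(r,\zeta)r^n\zeta^n\,dm=\int_\T\Omega(r\zeta)(r\zeta)^{n-1}\,dm.$$
Integrating in $r$, we obtain
$$\int_\T U^*\zeta^n\,dm=\int_\D\frac{\Omega(a)}{h(a)}\,a^{n-1}\,d\mu(a).$$
Define
$$\beta(\zeta)=\bar\zeta\int_\D\frac{\Omega(a)}{h(a)}K(a,\zeta)\,d\mu(a).$$
By Lemma~\ref{jones}, $\|\beta\|_\infty\lesssim1$ and $\int\beta\zeta^n\,dm=\int U^*\zeta^n\,dm$ for all $n\ge1$. Thus $Q(u,v)=U^*-\beta$ defines a bounded linear operator into $H^\infty$.

If $(u,v)=(Tf,f)$, then $U(r,\zeta)=Tf(r\zeta)$ solves \eqref{eq:ode}. This function is analytic, so $\Omega=0$ and $\beta=0$. Hence $Q(Tf,f)=Tf$.
\end{proof}

The remaining statements of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{factor}]
For $p=\infty$, combine Proposition~\ref{extend} with (b).

Let $p<\infty$. By Theorem~\ref{mnst}, the circle is, up to a null set, a countable disjoint union of sets $E_n$ to which Lemma~\ref{simple} applies. For $k\ge1$, choose approximants $K_{k,n}$ as in that lemma with
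$$\sum_n\|\chi_{E_n}T-K_{k,n}\|^p\le4^{-kp}.$$
The sets $E_n$ are disjoint, so $K_kf=\sum_nK_{k,n}f$ satisfies $\|T-K_k\|_{H^p\to L^p}\le4^{-k}$. Put $K_0=0$.

There is a countable partition of $\T$ such that all functions in the ranges of $K_k$ and $K_{k-1}$ are constant on each of its members. Let $L_k$ be the space of all functions in $L^p$ with this property. The $\ell^p$-sum $L$ of the spaces $L_k$ is isometric to $\ell^p$. The operators
\begin{align*}
R&\colon H^p\to L,& Rf&=\big(2^k(K_k-K_{k-1})f\big)_{k\ge1},\\
Q&\colon L\to L^p,& Q\big((x_k)_{k\ge1}\big)&=\sum_{k\ge1}2^{-k}x_k,
\end{align*}
are bounded, and $QR=T$. Thus $T$ factors through the closed subspace $Q^{-1}(H^p)$ of $L$. If $1<p<\infty$, composing $Q$ with the Riesz projection gives a factorization through $L$ itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $T=QR$ is bounded below on a subspace, then so is $R$. By Theorem~\ref{factor}, every space fixed by $T$ therefore embeds into $\ell^p$. The converse follows from \eqref{eq:main}, which proves (i). Part (ii) combines the two theorems. A weakly compact operator is not bounded below on a copy of $\ell^1$ or $\ell^\infty$, so (iii) follows from \eqref{eq:lower}.
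\end{proof}

\section{Some comments}\label{comments}

We finish by showing that the ranges of $p$ in the two theorems cannot be enlarged. For $p<1$, the symbols for which an operator $W$ as in Theorem~\ref{main} exists, with any norm, can be described exactly.

\begin{proposition}\label{bloch}
Let $0<p<1$ and $g\in BMOA$. The identity of $\ell^p$ factors through $T_g\colon H^p\to H^p$ if and only if $g\notin\mathcal B_0$.
\end{proposition}

\begin{proof}
Suppose that $g\in\mathcal B_0$ and $WT_gV=I$. Apply (c) to the coordinate functionals of $W$, and estimate $T_gf$ by integrating its derivative along radii. This gives
$$\|WT_gf\|_{\ell^\infty}\lesssim|||T_gf|||\lesssim\int_0^1\int_\T|f(r\zeta)|\,(1-r)|g'(r\zeta)|\,(1-r)^{1/p-2}\,dm\,dr.$$
Since $g\in\mathcal B_0$ and $|||f|||\lesssim\|f\|_p$, the right side tends to zero along locally null sequences. Let $(e_n)$ be the unit vector basis of $\ell^p$. By Montel's theorem, some sequence $f_k=V(e_{n_k}-e_{n_{k+1}})$ with $n_1<n_2<\cdots$ is locally null. But $\|WT_gf_k\|_{\ell^\infty}=1$, a contradiction.

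Now let $g\notin\mathcal B_0$. Choose $a_n\in\D$ with $(1-|a_n|)|g'(a_n)|\gtrsim1$ and $1-|a_{n+1}|\le(1-|a_n|)/2$. This is an interpolating sequence, so the Blaschke product $B_n$ with zeros $a_j$, $j\ne n$, satisfies $|B_n(a_n)|\gtrsim1$. Put
$$V\alpha=\sum_n\alpha_n\frac{B_n(z)}{B_n(a_n)}\left[\frac{1-|a_n|^2}{(1-\bar a_nz)^2}\right]^{1/p},\qquad
WF=\left((1-|a_n|^2)^{1/p}\,\frac{F'(a_n)}{g'(a_n)}\right)_n.$$
Then $V$ is bounded because $p<1$, and $WT_gV=I$. Let $D_n$ be the disc with centre $a_n$ and radius $(1-|a_n|)/2$. The Cauchy estimates and the subharmonicity of $|F|^p$ give
$$|(WF)_n|^p\lesssim(1-|a_n|)^{-1}\int_{D_n}|F|^p\,dA.$$
As $\sum_n(1-|a_n|)^{-1}\chi_{D_n}\,dA$ is a Carleson measure, $W$ is bounded.
\end{proof}

There are infinite Blaschke products in $\mathcal B_0$; see \cite{Bis}. Such a function $g$ is in $BMOA\setminus VMOA$, since $\|g\circ\sigma_a-g(a)\|_2=1$ at its zeros. For $p<1$ the corresponding $T_g$ fixes $\ell^p$, although the identity of $\ell^p$ does not factor through it.

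The obstruction to factoring through $\ell^p$ for $p\le1$ is the logarithmic growth of the triangular truncation of the Hilbert matrix. The same phenomenon underlies the examples for vector-valued paraproducts in \cite{NPTV}.

\begin{proposition}\label{counter}
Let $c_k=k^{-1/2}(\log k)^{-2/3}$ and
$$g(z)=\log\frac1{1-z}+\sum_{k\ge2}c_kz^{4^k}.$$
Then $g\in BMOA\setminus VMOA$, and $T_g\colon H^p\to H^p$ does not factor through $\ell^p$ for any $0<p\le1$.
\end{proposition}

\begin{proof}
Denote the logarithm by $g_1$ and the series by $g_2$. Then $g_1\in BMOA\setminus VMOA$, while $g_2\in VMOA$ because it is a lacunary series with square summable coefficients. Take $\Delta_k$ as in (d), with $\psi=1$ on $[1,5/4]$. For $N\ge2$, let the indices $j,k$ range over $N+1,\dots,2N$. Put $f_j=z^{4^j}$ and
$$\Phi_g(\zeta)=\sum_{j\ne k}\frac{\bar\zeta^{\,4^j+4^k}}{k-j}\,(\Delta_kT_gf_j)(\zeta),\qquad\zeta\in\T.$$

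Suppose that $T_g=QR$ is a factorization through $\ell^p$. Let $y_n=Qe_n$, $\xi_{n,j}=(Rf_j)_n$ and $|\xi_n|=(\sum_j|\xi_{n,j}|^2)^{1/2}$. Then $T_gf_j=\sum_n\xi_{n,j}y_n$. Averaging over independent random signs and using Khintchine's inequality, we get
$$\sum_n|\xi_n|^p\lesssim\mathbb E\Big\|R\sum_j\pm f_j\Big\|_{\ell^p}^p\lesssim N^{p/2}.$$
Hilbert's inequality $|\sum_{j\ne k}s_jt_k/(k-j)|\le\pi\|s\|_{\ell^2}\|t\|_{\ell^2}$ gives
$$|\Phi_g|\le\pi\sum_n|\xi_n|\Big(\sum_k|\Delta_ky_n|^2\Big)^{1/2}.$$
Since $p\le1$ and $(y_n)$ is bounded, (d) now implies that $\|\Phi_g\|_p\lesssim N^{1/2}$.

On the other hand, $T_{g_1}f_j=\sum_{n>4^j}z^n/n$. Thus $\|\Delta_kT_{g_1}f_j\|_2\lesssim2^{-k}$ and $\|\Phi_{g_1}\|_p\lesssim N2^{-N}$. Next,
$$T_{g_2}f_j=\sum_{l\ge2}c_l\frac{4^l}{4^l+4^j}\,z^{4^l+4^j}.$$
If $j>k$, then $\Delta_k$ annihilates this series. If $j<k$, it retains exactly the term $l=k$. Hence $\Phi_{g_2}$ is the constant
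$$\sum_{j<k}\frac{c_k}{k-j}\,\frac{4^k}{4^k+4^j}\gtrsim c_{2N}\,N\log N\gtrsim N^{1/2}(\log N)^{1/3}.$$
As $\Phi_g=\Phi_{g_1}+\Phi_{g_2}$, this contradicts the upper bound for large $N$.
\end{proof}

Thus the conclusion of Corollary~\ref{cor}(ii) holds for all bounded non-compact $T_g$ if and only if $1<p\le\infty$. For $p\le1$ we have not characterized the individual symbols for which $T_g$ factors through $\ell^p$.

\end{document}
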